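\documentclass[11pt]{article}
\usepackage{natbib,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\EFO}{\operatorname{EFO}^{(2)}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Ftwo}{\mathcal{F}^{(2)}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}

\title{Tighter Prior-free Approximation of the Envy-free Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely an incentive compatible mechanism can approximate, on every valuation profile, the envy-free revenue benchmark of \citet{DHY}. For digital goods the optimal factor is known to be $\lambda=2.4287\ldots$. We show that the optimal factor for $k$-unit environments converges to the same constant as $k$ grows. This proves a conjecture of \citet{CGL15} in the limit, where the best previous bound tends to $\lambda+1$. For every supply, and hence for all position and matroid permutation environments, we give a $2.87$-approximation.

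For downward-closed permutation environments we give a $4.29$-approximation, improving on $6.51$. The main ingredient is that a random sampling auction may condition its sample on being dominated by the market and still be incentive compatible.
\end{abstract}

\section{Introduction}

A prior-free mechanism is judged by the worst ratio, over valuation profiles, between a benchmark and its revenue. \citet{DHY} develop a benchmark that makes sense under any symmetric feasibility constraint: the best revenue of an envy-free outcome, computed after the highest value is lowered to the second highest. They approximate it within $6.24$ in multi-unit, position, and matroid permutation environments, and within $189$ in downward-closed permutation environments.

When there is no feasibility constraint the problem is solved. \citet{CGL14} show that the optimal factor for digital goods is
\[
\lambda=2-\frac1e+\int_0^1\frac{1-e^{-s}}{s}\,ds=2.4287\ldots,
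\]
usually quoted as $2.42$. What remains is to determine the cost of a constraint. The best bounds that we know of are due to \citet{CGL15}. For $k$ units they obtain a factor that tends to $\lambda+1$ as $k$ grows,\footnote{Their theorem gives $\lambda_k+(k-2)/k$, with $\lambda_k$ as in Theorem~\ref{t:cgl} below. The limit is reported as $3.24$ in their abstract and as $3.42$ by \citet{LWZ}. Our bound of $2.87$ is below both figures.} and for downward-closed permutation environments they obtain $6.51$. They conjecture that limited supply costs nothing, i.e., that the factor $\lambda$ is attainable for every $k$.

Our first result is a $2.87$-approximation for every multi-unit environment, and so for position and matroid permutation environments (Theorem~\ref{t:multi}). The mechanism combines Vickrey auctions with a digital-good auction among the highest agents. The Vickrey auctions do not have to cover the rest of the benchmark point-wise. We show that it is enough for them to cover it on average over an equal-revenue distribution.

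Our second result is that the optimal factor for $k$ units converges to $\lambda$ (Theorem~\ref{t:large}). Here we add phantom bidders to the optimal digital-good auction. The probability with which it serves a phantom tells us how much to sell by lottery to the agents with low values.

Our third result is a $4.29$-approximation for every downward-closed permutation environment (Theorem~\ref{t:dc}). Sampling auctions for these environments lose revenue when the market fails to dominate the sample, and earlier auctions bias the sample to make this unlikely. We instead condition on domination. The event depends only on ranks, and a market agent who raises her bid can only help it to occur, so incentives are preserved.

We do not settle the conjecture for fixed $k$. Over all supplies the optimal factor lies in $[\lambda,2.87]$, and over all downward-closed permutation environments it lies in $[\lambda,4.29]$. Incentive compatibility is in the sense of \citet{DHY}: truthful bidding maximizes an agent's expected utility, whatever the other bids are. We do not claim that our mechanisms are distributions over deterministic truthful mechanisms, nor that they are computationally efficient.

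\paragraph{Related Work.}
Competitive auctions for digital goods originate with \citet{GHW} and \citet{FGHK}. The lower bound $\lambda$ is due to \citet{GHKS}. \citet{CGL14} match it, and they characterize the monotone benchmarks that a digital-good auction can approximate within a given factor. Both of our multi-unit mechanisms rest on their work, and our use of a correlation inequality is in the spirit of their analysis. The idea of writing a benchmark as a sum and covering one part by a Vickrey auction is from \citet{CGL15}.

The envy-free benchmark was introduced by \citet{HY} and \citet{DHY}. For downward-closed permutation environments the factor was reduced to $30.4$ by \citet{HH13}, to $11$ by \citet{HH12}, to $7.5$ by \citet{DHH}, and to $6.51$ by \citet{CGL15}; see \citet{LWZ} for a recent account. The last three auctions extract the envy-free revenue of a biased sample from the market. They are analyzed with a random walk, a technique that goes back to \citet{FFHK}. Our sampling auction follows this template. Its closest precursor is the auction of \citet{CGL15}, which forces the two highest agents into the market.

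\paragraph{Overview.}
Section~\ref{s:prelim} sets out the model, the benchmark, and the facts that we use about digital goods. Section~\ref{s:multi} gives the $2.87$-approximation. Section~\ref{s:large} gives the asymptotically optimal multi-unit auction. Section~\ref{s:dc} treats downward-closed permutation environments and can be read directly after Section~\ref{s:prelim}.

\section{Environments and Benchmarks}
\label{s:prelim}

There are $n\ge2$ agents with values $v_i\ge0$. Agent $i$ is \emph{above} agent $i'$ if $v_i>v_{i'}$, or if $v_i=v_{i'}$ and $i<i'$. This order defines the \emph{ranks} $1,\dots,n$, and $v_{(j)}$ is the value of the agent of rank $j$. The vector $\one_j$ has ones in its first $j$ coordinates and zeros elsewhere.

\begin{definition}[environment]
An \emph{environment} is a nonempty set $\X\subseteq[0,1]^n$ of feasible vectors of service probabilities that is compact, convex, downward closed, and invariant under permutations of the coordinates.
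\end{definition}

Every downward-closed permutation environment of \citet{DHY} is of this form. The \emph{$k$-unit environment} is $\{\allocs\in[0,1]^n:\sum_ix_i\le k\}$; each of its points is realized by a lottery over sets of at most $k$ agents. Digital goods are the case $k=n$. We use a standard fact about majorization \citep{MO}. Suppose that $\allocs\in\X$, that $\mathbf y\ge0$, and that for every $r$ the $r$ largest coordinates of $\mathbf y$ sum to at most the $r$ largest coordinates of $\allocs$. Then $\mathbf y\in\X$.

\begin{definition}[monotone rule]
A \emph{monotone rule} is a map $\vals\mapsto\allocs(\vals)\ge0$, not necessarily feasible, in which each $x_i$ is non-decreasing in $v_i$. Agent $i$ pays
\begin{equation}\label{e:pay}
\int_0^{v_i}\big(x_i(\vals)-x_i(z,\vals_{-i})\big)\,dz,
\end{equation}
and $\Rev(\allocs)$ denotes the sum of the payments on the profile under discussion.
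\end{definition}

A feasible monotone rule with these payments is incentive compatible and individually rational \citep{Mye}. Three facts are immediate from \eqref{e:pay}.
\begin{enumerate}\setlength{\itemsep}{0in}
\item[(P1)] Payments are linear in the rule.
\item[(P2)] If $x_i$ vanishes on all bids below $t$, then agent $i$ pays at least $t\,x_i(\vals)$.
\item[(P3)] Setting $x_i$ to zero on an initial interval of bids keeps it monotone and does not lower the payment on the remaining bids.
\end{enumerate}

The \emph{envy-free benchmark} $\EFO(\vals)$ is the largest revenue of a feasible, individually rational, envy-free outcome for the profile $(v_{(2)},v_{(2)},v_{(3)},\dots,v_{(n)})$. A \emph{$\rho$-approximation} is an incentive compatible and individually rational mechanism with revenue at least $\EFO(\vals)/\rho$ on every $\vals$. By (P1), to construct one it suffices to find a monotone rule that takes values in $\rho\X$ and has revenue at least $\EFO(\vals)$.

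\begin{lemma}\label{l:plan}
Call $\alpha=(\alpha_2,\dots,\alpha_n)\ge0$ a \emph{plan} if $\sum_j\alpha_j\one_j\in\X$. Then $\EFO(\vals)$ is the maximum of $\sum_j\alpha_j\,j\,v_{(j)}$ over plans.
\end{lemma}

\begin{proof}
By \citet[Section 3]{DHY}, the optimal envy-free revenue of a sorted profile $\mathbf u$ is the maximum of $\sum_j j\,u_j(x_j-x_{j+1})$ over $\allocs\in\X$ with $x_1\ge\dots\ge x_n\ge x_{n+1}=0$. When $u_1=u_2$, averaging $x_1$ and $x_2$ preserves feasibility and this sum. Now set $\alpha_j=x_j-x_{j+1}$.
\end{proof}

With $k$ units the constraints on a plan are $\sum_j\alpha_j\le1$ and $\sum_jj\alpha_j\le k$. In this case we may add dummy agents of value zero, since they pay nothing and do not change the benchmark. For digital goods the benchmark is $\Ftwo(\vals)=\max_{j\ge2}j\,v_{(j)}$.

A \emph{pricing auction} offers each agent a random price whose distribution depends only on the other bids, and sells to her if her bid is at least the price. The \emph{equal-revenue distribution} $\mu$ on $[1,\infty)$ has $\Prob[v\ge z]=1/z$.

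\begin{theorem}[\citealp{CGL14}, Theorems 1 and 2]\label{t:cgl}
Let $m\ge2$.
\begin{enumerate}\setlength{\itemsep}{0in}
\item[(a)] Some pricing auction for $m$ agents has revenue at least $\Ftwo/\lambda_m$ on every profile, where
\[
\lambda_m=1-\sum_{i=2}^m\Big(\frac{-1}{m}\Big)^{i-1}\frac{i}{i-1}\binom{m-1}{i-1}.
\]
\item[(b)] Let $B\ge0$ be non-decreasing on $[1,\infty)^m$ and let $b>0$. Some pricing auction has revenue at least $B/b$ throughout $[1,\infty)^m$ if and only if every upward-closed set $D\subseteq[1,\infty)^m$ satisfies
\[
\int_DB\,d\mu^m\le b\sum\nolimits_i\mu^{m-1}(D_{-i}),
\]
where $D_{-i}$ is the projection of $D$ along coordinate $i$.
\end{enumerate}
\end{theorem}

No incentive compatible digital-good auction for $m$ agents has a factor below $\lambda_m$ \citep{GHKS}. The next lemma is proved in Appendix~\ref{a:lambda}.

\begin{lemma}\label{l:lambda}
We have $\lambda_m\le\lambda-0.68/m$ for all $m\ge2$, and $\lambda_m\to\lambda$.
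\end{lemma}

\section{Multi-unit, Position, and Matroid Permutation Environments}
\label{s:multi}

In this section we prove the following bound, which holds for every supply.

\begin{theorem}\label{t:multi}
Every multi-unit environment admits a $2.87$-approximation.
\end{theorem}

\citet[Section 6]{DHY} show that a factor attained in all multi-unit environments is also attained in all position and matroid permutation environments.

\begin{corollary}
Every position environment and every matroid permutation environment admits a $2.87$-approximation.
\end{corollary}

Since $\EFO(\vals)\le k\,v_{(2)}$, the single-item Vickrey auction is a $2$-approximation when $k\le2$. So assume $k\ge3$, set
\[
m=\big\lfloor(10k+3)/13\big\rfloor\ge2,
\]
and add dummy agents if necessary so that $n>m$. The $m$ highest agents are the \emph{top agents}. Define
\begin{align*}
F&=\max_{2\le j\le m}j\,v_{(j)},\\
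h&=\max\Big\{\sum\nolimits_{j>m}\alpha_j\big(j\,v_{(j)}-F\big):\ \alpha\ge0,\ \sum\nolimits_{j>m}\alpha_j\le1,\ \sum\nolimits_{j>m}j\alpha_j\le k\Big\},\\
W&=\sum\nolimits_{j>m}\big(U(j)-U(j-1)\big)\,v_{(j)},\qquad\text{where }U(x)=k\,(1-m/x)^2.
\end{align*}
Here $F$ is the digital-good benchmark of the top agents, and $h$ bounds what the other agents add to it. Indeed, Lemma~\ref{l:plan} gives
\begin{equation}\label{e:Fh}
\EFO(\vals)\le\max_\alpha\Big[\Big(1-\sum\nolimits_{j>m}\alpha_j\Big)F+\sum\nolimits_{j>m}\alpha_j\,j\,v_{(j)}\Big]=F+h.
\end{equation}
The quantity $W$ will be collected by Vickrey auctions. It can be smaller than $h$, but the top agents can make up the difference with no loss in the factor.

\begin{lemma}\label{l:top}
Fix $q=v_{(m+1)},v_{(m+2)},\dots,v_{(n)}$. Some pricing auction for the top agents has revenue at least $(F+h-W)/\lambda_m$ for all top values in $[q,\infty)^m$.
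\end{lemma}

We defer the proof to Section~\ref{s:avg} and first use the lemma.

\begin{definition}\label{d:multi}
The \emph{multi-unit rule} is the sum of the following.
\begin{enumerate}\setlength{\itemsep}{0in}
\item The allocation of the auction of Lemma~\ref{l:top} to the top agents, listed in order of their names, multiplied by $\lambda_m$.
\item For each $j>m$, an allocation of $\big(U(j)-U(j-1)\big)/(j-1)$ to each of the $j-1$ highest agents.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
As long as an agent is a top agent, her bid affects neither the set of top agents nor the lower values. So the first part of the rule is monotone, and by (P3) its revenue is at least $F+h-W$. The second part is a non-negative combination of Vickrey auctions and has revenue $W$. By \eqref{e:Fh} the total revenue is at least $\EFO(\vals)$. It remains to show that the rule allocates at most $2.87k$ in total and at most $2.87$ to any one agent.

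As $U\le k$, Lemma~\ref{l:lambda} bounds the total allocation by
\[
\lambda_mm+k\le2.4288\cdot\frac{10k+3}{13}-0.68+k<2.87k.
\]

For a single agent, note that if $j>m$ and $x\in[j-1,j]$ then
\[
\frac1{j-1}\le\frac1x+\frac1{x(j-1)}\le\frac1x+\frac3{2x^2}.
\]
Since $U'(x)=2km(x^{-2}-mx^{-3})$, the second part gives her at most
\[
\int_m^\infty U'(x)\Big(\frac1x+\frac3{2x^2}\Big)dx=\frac km\Big(\frac13+\frac1{4m}\Big).
\]
If $m=2$ then $k=3$, and she receives at most $2+\frac32\cdot\frac{11}{24}<2.87$ from the two parts. If $m\ge3$ we use $k\le1.3m+0.9$ and Lemma~\ref{l:lambda}. She then receives at most
\[
2.4288-\frac{0.68}m+\Big(1.3+\frac{0.9}m\Big)\Big(\frac13+\frac1{4m}\Big)\le2.8622-\frac{0.055}m+\frac{0.225}{m^2}<2.87.\qedhere
\]
\end{proof}

\subsection{Covering the excess on average}
\label{s:avg}

If $q=0$ then $h=W=0$, and Lemma~\ref{l:top} is Theorem~\ref{t:cgl}(a). Otherwise we scale the values so that $q=1$. Throughout this subsection the lower values are fixed and the top values are drawn independently from $\mu$. In particular $F\ge m$.

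\begin{lemma}\label{l:tail}
For $z\ge m$ we have $\Prob[F\ge z]\ge m^2/z^2$.
\end{lemma}

\begin{proof}
For $2\le j\le m$ let $N_j$ be the number of top values that are at least $z/j$. It is binomial with parameters $m$ and $j/z$. Given $N_m,\dots,N_{j+1}$, it is binomial with parameters $N_{j+1}$ and $j/(j+1)$. Hence $N_j(N_j-1)/j^2$ is a martingale as $j$ runs from $m$ down to $2$, with mean $m(m-1)/z^2$.

Stop at the first $j$ with $N_j\ge j$, or at $j=2$ if there is none. Such a $j$ exists exactly when $F\ge z$. At the first one we have $N_j=j$, because either $j=m$ or $N_j\le N_{j+1}\le j$. The martingale then equals $(j-1)/j\le(m-1)/m$. If there is no such $j$, then $N_2\le1$ and the martingale ends at zero. Optional stopping gives $m(m-1)/z^2\le\Prob[F\ge z]\,(m-1)/m$.
\end{proof}

\begin{lemma}\label{l:avg}
$\E[h]\le W$.
\end{lemma}

\begin{proof}
For $p\in(0,1)$ let $N(p)>m$ be the number of agents with value above $p$. It does not depend on the top values. For $j>m$ we have $v_{(j)}=\int_0^1\one[j\le N(p)]\,dp$. Therefore every $\alpha$ in the definition of $h$ satisfies
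\[
\sum_{j>m}\alpha_j\big(j\,v_{(j)}-F\big)\le\int_0^1\sum_{m<j\le N(p)}j\alpha_j\Big(1-\frac Fj\Big)dp\le k\int_0^1\Big(1-\frac F{N(p)}\Big)^+dp.
\]
By Lemma~\ref{l:tail}, for $j\ge m$,
\[
\E\Big[\Big(1-\frac Fj\Big)^+\Big]=\frac1j\int_m^j\Prob[F<z]\,dz\le\frac1j\int_m^j\Big(1-\frac{m^2}{z^2}\Big)dz=\Big(1-\frac mj\Big)^2.
\]
Thus $\E[h]\le\int_0^1U(N(p))\,dp$. This integral equals $W$ because $U(m)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:top}]
The function $F$ is non-decreasing in the top values. So is $F+h$, by the equality in \eqref{e:Fh}. On the other hand $h$ is bounded and, by its definition, non-increasing in the top values.

We check the condition of Theorem~\ref{t:cgl}(b) for $B=(F+h-W)^+$. Let $D$ be upward closed and put $D'=D\cap\{B>0\}$, which is also upward closed. Parts (a) and (b) of Theorem~\ref{t:cgl} together give
\[
\int_{D'}F\,d\mu^m\le\lambda_m\sum\nolimits_i\mu^{m-1}(D'_{-i})\le\lambda_m\sum\nolimits_i\mu^{m-1}(D_{-i}).
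\]
Under a product measure, a non-increasing function and the indicator of an upward-closed set have non-positive covariance \citep{Har}. With Lemma~\ref{l:avg} this gives
\[
\int_{D'}(h-W)\,d\mu^m\le\mu^m(D')\,\big(\E[h]-W\big)\le0.
\]
The left-hand sides of the two displays add up to $\int_DB\,d\mu^m$, so the condition holds with $b=\lambda_m$.
\end{proof}

\section{Multi-unit Environments with Large Supply}
\label{s:large}

We now show that the cost of limited supply vanishes as the supply grows.

\begin{theorem}\label{t:large}
Let $A\ge12$ be an integer and let $k\ge A^4(4A)^A$. For any number of agents, the $k$-unit environment admits a $\lambda/(1-11/A)$-approximation.
\end{theorem}

The largest admissible $A$ is of order $\log k/\log\log k$. For a lower bound, take $n=k$, which is the digital-good environment.

\begin{corollary}
The best factor attainable with $k$ units, in the worst case over the number of agents, lies between $\lambda_k$ and $\lambda+O(\log\log k/\log k)$. In particular it converges to $\lambda$.
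\end{corollary}

Fix $A$, write $\delta=1/A$, and add dummy agents so that $n\ge k$. A small sample will reveal the demand of all but the highest agents. The difficulty is that these agents must also be given access to any lottery offered to the low agents, and this reduces what we can charge them. We let the optimal digital-good auction make this trade-off.

\subsection{Phantom bidders}

Let $m\ge2$ be an integer and let $T\ge0$. Take the auction of Theorem~\ref{t:cgl}(a) for $Am$ agents and apply it after a random renaming of the agents. The distribution of the price offered to an agent then depends only on the multiset of other bids.

For a multiset $u$ of fewer than $m$ values, let $P_T(u)$ be the price offered to an agent whose opponents bid $u$ together with $Am-1-|u|$ \emph{phantom} bids of $T/(Am)$. Let
\[
\phi_T(u)=\Prob\big[P_T(u)\le T/(Am)\big].
\]
We identify a set of agents with the multiset of its values, and set $\Ftwo(H)=0$ when $|H|<2$.

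\begin{lemma}\label{l:phantom}
For every set $H$ of fewer than $m$ agents,
\[
T\phi_T(H)+\sum_{i\in H}\E\Big[P_T(H\setminus\{i\})\cdot\one\big[\tfrac T{Am}<P_T(H\setminus\{i\})\le v_i\big]\Big]\ge\frac{1-4\delta}{\lambda}\max\{\Ftwo(H),T\}.
\]
\end{lemma}

\begin{proof}
Run the auction on $H$ and $Am-|H|$ phantoms. The benchmark of this profile is at least $\Ftwo(H)$ and at least $(1-\delta)T$. So the revenue is at least $\frac{1-\delta}\lambda\max\{\Ftwo(H),T\}$. The phantoms pay at most $T\phi_T(H)$ in total. Sales to $H$ at prices up to $T/(Am)$ bring in at most $\delta T$. The remaining revenue is the sum in the statement, and $\frac{1-\delta}\lambda-\delta\ge\frac{1-4\delta}\lambda$ because $\lambda<3$.
\end{proof}

\subsection{The auction}

\begin{definition}\label{d:large}
The \emph{phantom auction} proceeds as follows.
\begin{enumerate}
\item Put each agent in the sample $S$ independently with probability $\delta$. The other agents form the market. Independently, draw $c$ uniformly from $\{2A^3(4A)^b:b=0,\dots,A-1\}$, and set $m=2Ac$. Reject the sample. If $|S|<c$, reject everyone.

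\item List the sample from the highest agent down as $s_1,s_2,\dots$, with values $t_1\ge t_2\ge\cdots$. Let $H$ be the set of market agents above $s_c$, let $L$ be the rest of the market, and let $L_\ell$ be the set of members of $L$ above $s_\ell$.

\item For $Ac\le\ell\le|S|$ set $n_\ell=(1-4\delta)A\ell$. For $\theta\in[0,1]$ let $\beta(\theta)$ be a fixed optimal solution of
\[
\gamma(\theta)=\max\Big\{\sum\nolimits_\ell\beta_\ell n_\ell t_\ell:\ \beta\ge0,\ \sum\nolimits_\ell\beta_\ell\le\theta,\ \sum\nolimits_\ell\beta_\ell n_\ell\le(1-\delta)k\Big\}.
\]
The function $\gamma$ is concave, non-decreasing, and piecewise linear, with $\gamma(0)=0$. Let its pieces have slopes $T_a$ and lengths $\theta_a$, so that $\sum_a\theta_a=1$.

\item For a market agent $i$ let $u=H\setminus\{i\}$. If $|u|\ge m$, reject her. Otherwise set $\phi(u)=\sum_a\theta_a\phi_{T_a}(u)$ and serve her with probability
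\begin{align*}
x_i={}&\sum\nolimits_\ell\beta_\ell(\phi(u))\cdot\min\Big\{1,\frac{n_\ell}{1+|L_\ell\setminus\{i\}|}\Big\}\cdot\one[i\text{ is above }s_\ell]\\
&+\sum\nolimits_a\theta_a\,\Prob\big[\tfrac{T_a}{Am}<P_{T_a}(u)\le v_i\big]\cdot\one[i\text{ is above }s_c].
\end{align*}
\end{enumerate}
\end{definition}

Here $n_\ell$ is an estimate of $|L_\ell|$. The value $\gamma(\theta)$ is the estimated revenue from $L$ of lotteries that serve no agent with probability more than $\theta$.

\begin{lemma}\label{l:large-ic}
For every $S$ and $c$, the phantom auction is monotone and feasible.
\end{lemma}

\begin{proof}
Sample agents are never served. The bid of a market agent $i$ does not affect the sample, $H\setminus\{i\}$, or $L_\ell\setminus\{i\}$, so every term of $x_i$ is non-decreasing in $v_i$.

The first line of $x_i$ is at most $\phi(u)$ and the second is at most $1-\phi(u)$, so $x_i\le1$. If $|H|>m$ then nobody is served. Hence $H$ receives at most $m\le A^3(4A)^A\le\delta k$ units. All agents of $L$ have the same $u=H$, so together they receive at most $\sum_\ell\beta_\ell(\phi(H))\,n_\ell\le(1-\delta)k$ units.
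\end{proof}

\subsection{Revenue analysis}

Let $Y_j$ be the number of sample agents among the $j$ highest agents. Let $\G$ be the event that $|Y_j-\delta j|\le\delta^2j$ for all $A^4\le j\le n$. The averages $Y_j/j$ form a martingale as $j$ decreases, so Kolmogorov's maximal inequality gives
\begin{equation}\label{e:good}
1-\Prob[\G]\le\delta^{-4}\operatorname{Var}\big(Y_{A^4}/A^4\big)\le\delta.
\end{equation}
Call a rank $j$ \emph{small} if $j\le Ac/2$ and \emph{large} if $j\ge2A^2c$. Note that $Ac/2\ge A^4$.

\begin{lemma}\label{l:good}
On $\G$ the following hold.
\begin{enumerate}\setlength{\itemsep}{0in}
\item[(a)] We have $|S|\ge c$ and $|H|<m$, and $H$ contains every market agent of small rank.
\item[(b)] For $Ac\le\ell\le|S|$ we have $|L_\ell|\ge n_\ell$.
\item[(c)] If $j$ is large and $\ell=Y_j$, then $\ell\ge Ac$, $t_\ell\ge v_{(j)}$, and $(1-5\delta)j\le n_\ell\le(1-\delta)j$.
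\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $Y_{Ac/2}\le(1+\delta)c/2<c$ and $Y_m\ge2(1-\delta)c\ge c$. So the rank of $s_c$ lies in $(Ac/2,m]$.

For (b), let $j\ge\ell\ge A^4$ be the rank of $s_\ell$. Then $\ell=Y_j\le(1+\delta)\delta j$, so $j\ge(1-\delta)A\ell$. Since $|H|<m\le2\ell$, we get $|L_\ell|=j-\ell-|H|\ge(1-\delta)A\ell-3\ell=n_\ell$.

For (c), the agent $s_\ell$ has rank at most $j$, and $(1-\delta)j\le A\ell\le(1+\delta)j$. The three claims follow.
\end{proof}

\begin{lemma}\label{l:large-rev}
On $\G$, the revenue is at least $\frac{1-4\delta}\lambda\big(\gamma(\theta)+(1-\theta)\Ftwo(H)\big)$ for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
By (P2) and parts (a) and (b) of Lemma~\ref{l:good}, the agents of $L$ pay at least
\[
\sum\nolimits_\ell\beta_\ell(\phi(H))\,n_\ell t_\ell=\gamma\Big(\sum\nolimits_a\theta_a\phi_{T_a}(H)\Big)\ge\sum\nolimits_a\theta_a\phi_{T_a}(H)\,T_a.
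\]
The inequality holds because a concave function uses its steepest pieces first. By (P1) and (P2), the second line of $x_i$ collects from $H$ at least the sum in Lemma~\ref{l:phantom}, averaged over $T=T_a$ with weights $\theta_a$. By that lemma the total revenue is at least $\frac{1-4\delta}\lambda$ times
\[
\sum\nolimits_a\theta_a\max\{\Ftwo(H),T_a\}=\int_0^1\max\{\Ftwo(H),\gamma'(x)\}\,dx\ge\gamma(\theta)+(1-\theta)\Ftwo(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Lemma~\ref{l:large-ic} gives feasibility and incentive compatibility. Fix an optimal plan $\alpha$ for $\vals$. Let $Z_j=j-Y_j$ if this number is at least $2$, and let $Z_j=0$ otherwise. Define
\[
\Xi=(1-5\delta)\sum_{j\text{ large}}\alpha_j\,j\,v_{(j)}+\sum_{j\text{ small}}\alpha_jZ_j\,v_{(j)}.
\]

Suppose that $\G$ occurs, and take $\theta=\sum_{j\text{ large}}\alpha_j$. By Lemma~\ref{l:good}(c), the weights $\beta_\ell=\sum_{j\text{ large}:\,Y_j=\ell}\alpha_j$ are feasible for $\gamma(\theta)$ and have value at least the first term of $\Xi$. By Lemma~\ref{l:good}(a), $\Ftwo(H)\ge Z_jv_{(j)}$ for every small $j$. So $(1-\theta)\Ftwo(H)$ is at least the second term. By Lemma~\ref{l:large-rev}, the revenue on $\G$ is at least $\frac{1-4\delta}\lambda\,\Xi$.

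The intervals $(Ac/2,\,2A^2c)$ are disjoint for the $A$ possible values of $c$. Hence each rank is small or large with probability at least $1-\delta$, independently of $S$. For $j\ge2$ we also have $\E[Z_j]=j(1-\delta)(1-\delta^{j-1})\ge(1-5\delta)j$. Therefore $\E[\Xi]\ge(1-6\delta)\EFO(\vals)$.

Since $\Xi\le\EFO(\vals)$ always, \eqref{e:good} gives $\E[\Xi\cdot\one_\G]\ge(1-7\delta)\EFO(\vals)$. The expected revenue is thus at least $(1-11\delta)\EFO(\vals)/\lambda$.
\end{proof}

\section{Downward-closed Permutation Environments}
\label{s:dc}

In this section $\X$ is an arbitrary environment.

\begin{theorem}\label{t:dc}
Every environment, and in particular every downward-closed permutation environment, admits a $4.29$-approximation.
\end{theorem}

The proof has three steps. First, a sampling auction recovers half of the benchmark, apart from a loss described by a random walk. Second, this loss is an average of benchmarks for the few highest agents. Third, we cover those benchmarks by Vickrey auctions or by induction on the number of agents.

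Fix an optimal plan $\alpha$ for the profile $\vals$; it is used only in the analysis. For $t\ge1$ define the \emph{truncated benchmark}
\[
f_t=\sum\nolimits_j\alpha_j\min\{j,t\}\,v_{(j)},
\]
so that $f_t=\EFO(\vals)$ when $t\ge n$. Let $\tau$ be the first time that a simple symmetric random walk started at $0$ reaches $-1$.

\subsection{Ballot sampling}

For a set $S$ of agents, let $Y_j$ be the number of its members among the $j$ highest agents. Call $S$ a \emph{ballot set} if $2Y_j\le j$ for all $j$. Define
\[
\pi(S)=\begin{cases}2^{-n}\,(n-2|S|+1)&\text{if $S$ is a ballot set,}\\0&\text{otherwise.}\end{cases}
\]
This is the classical law of a simple random walk conditioned to stay non-negative forever. It depends on the bids through the ranks.

\begin{lemma}\label{l:walk}
For every profile, $\pi$ is a probability distribution, and $\E_\pi[2Y_j]=j-\E[\min\{j,\tau\}]$ for all $j\le n$.
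\end{lemma}

\begin{proof}
If $S$ is uniformly random then $R_j=j-2Y_j$ is a simple symmetric random walk. Extend it beyond time $n$ and let $\tau$ be its first visit to $-1$. The process $Q_j=R_{\min\{j,\tau\}}+1$ is a martingale with $Q_0=1$, and $\pi(S)=2^{-n}Q_n$. So $\pi$ has total mass $1$. Moreover,
\[
\E_\pi[R_j+1]=\E[(R_j+1)Q_n]=\E[(R_j+1)Q_j]=\E[Q_j^2]=1+\E[\min\{j,\tau\}].
\]
The last step holds because $Q_j^2-\min\{j,\tau\}$ is a martingale.
\end{proof}

\begin{definition}\label{d:ballot}
The \emph{ballot sampling auction} proceeds as follows.
\begin{enumerate}
\item Draw the sample $S$ from $\pi$ and reject it. List it from the highest agent down as $s_1,s_2,\dots$, with values $t_1\ge t_2\ge\cdots$.
\item Using only the bids of $S$, choose $\beta_1,\dots,\beta_{|S|}\ge0$ to maximize $\sum_\ell\beta_\ell\,\ell\,t_\ell$ subject to $\sum_\ell\beta_\ell\one_\ell\in\X$.
\item Let $M_\ell$ be the set of agents outside $S$ who are above $s_\ell$. Serve each $i\notin S$ with probability $\sum_{\ell:\,i\in M_\ell}\beta_\ell\,\ell/|M_\ell|$.
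\end{enumerate}
Its allocation rule, averaged over $S$, is denoted $\allocs^{\mathrm B}$. Payments are computed from this averaged rule.
\end{definition}

\begin{lemma}\label{l:ballot}
The rule $\allocs^{\mathrm B}$ is feasible and monotone, and
\[
2\Rev(\allocs^{\mathrm B})\ge\EFO(\vals)-\E[f_\tau].
\]
\end{lemma}

\begin{proof}
If $S$ is a ballot set then $s_\ell$ has rank at least $2\ell$, so $|M_\ell|\ge\ell$. Any $r$ agents therefore receive at most $\sum_\ell\beta_\ell\min\{r,\ell\}$ in total. This is the sum of the $r$ largest coordinates of $\sum_\ell\beta_\ell\one_\ell\in\X$. By majorization the allocation is feasible for each $S$, and by convexity so is its average.

For monotonicity, write
\[
x^{\mathrm B}_i(\vals)=\sum_{S\not\ni i}\ \sum_\ell\ \pi(S)\cdot\frac{\beta_\ell\,\ell}{1+|M_\ell\setminus\{i\}|}\cdot\one[i\text{ is above }s_\ell].
\]
Fix a set $S\not\ni i$ and raise $v_i$. The middle factor does not change and the last factor can only increase. No $Y_j$ increases, since the only agent who can join the $j$ highest is $i$. So a ballot set remains a ballot set, and its weight, which depends only on its size, stays the same. Thus $\pi(S)$ can only increase as well.

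Each term of the double sum is therefore monotone, and it vanishes on bids below $t_\ell$. By (P1) and (P2),
\[
\Rev(\allocs^{\mathrm B})\ge\E_\pi\Big[\sum\nolimits_\ell\beta_\ell\,\ell\,t_\ell\Big].
\]
One candidate in Step 2 is $\beta'_\ell=\sum_{j:\,Y_j=\ell}\alpha_j$. It is feasible because $\one_{Y_j}\le\one_j$. Its value is at least $\sum_j\alpha_jY_jv_{(j)}$, because $t_{Y_j}\ge v_{(j)}$ whenever $Y_j\ge1$. Lemma~\ref{l:walk} now gives
\[
2\Rev(\allocs^{\mathrm B})\ge\sum\nolimits_j\alpha_j\,v_{(j)}\big(j-\E[\min\{j,\tau\}]\big)=\EFO(\vals)-\E[f_\tau].\qedhere
\]
\end{proof}

\subsection{Truncated benchmarks}

We give two ways to collect $f_t$. The first is better for small $t$. Let $C_t=1+\sum_{r=1}^{t-1}1/r$.

\begin{lemma}\label{l:ladder}
For $1\le t\le n$, some monotone rule takes values in $C_t\X$ and has revenue at least $f_t$ on every profile.
\end{lemma}

\begin{proof}
For $r<n$ let $a_r=\max\{a:a\one_r\in\X\}$, and let $V_r$ serve each of the $r$ highest agents with probability $a_r$. This rule is feasible and monotone, with revenue $r\,a_rv_{(r+1)}$. Every plan has $\sum_{j>r}\alpha_j\le a_r$, so
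\[
\sum\nolimits_{j>r}\alpha_jv_{(j)}\le\Rev(V_r)/r.
\]
Since $\min\{j,t\}=1+|\{r:1\le r\le t-1,\ r<j\}|$, we have
\[
f_t=\sum_{j>1}\alpha_jv_{(j)}+\sum_{r=1}^{t-1}\sum_{j>r}\alpha_jv_{(j)}.
\]
So the rule $V_1+\sum_{r=1}^{t-1}V_r/r$ has the required properties.
\end{proof}

\begin{lemma}\label{l:recurse}
Let $2\le t<n$, and suppose that every environment with $t$ agents admits a $\rho$-approximation. Then some monotone rule takes values in $\rho\X$ and has revenue at least $f_t$ on every profile.
\end{lemma}

\begin{proof}
Consider the environment $\X_t=\{\allocs\in[0,1]^t:(\allocs,0,\dots,0)\in\X\}$. Run its $\rho$-approximation on the $t$ highest agents, listed in order of their names, and multiply the allocation by $\rho$. While an agent is among the $t$ highest, her bid does not affect who the others are. So by (P3) the rule is monotone, and its revenue is at least the benchmark of the $t$ highest values in $\X_t$.

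Moving the weight of every $\alpha_j$ with $j>t$ to index $t$ gives a plan for $\X_t$. Its value is at least $f_t$, because $v_{(t)}\ge v_{(j)}$ for $j>t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dc}]
Let $\rho=4.29$ and $p_t=\Prob[\tau=t]$. The time $\tau$ is odd, and $p_{2r+1}=\frac1{r+1}\binom{2r}r2^{-2r-1}$. The first values are as follows, with $C_t$ rounded up.
\begin{center}
\begin{tabular}{c|cccccccc}
$t$&1&3&5&7&9&11&13&15\\\hline
$2^{15}p_t$&16384&4096&2048&1280&896&672&528&429\\
$C_t$&1&2.5&3.084&3.45&3.718&3.929&4.104&4.252
\end{tabular}
\end{center}
The table gives $2^{15}\sum_{t\le15}p_t=26333$ and $2^{15}\sum_{t\le15}p_tC_t<47319$. Since $65536+47319<4.29\cdot26333$, we have
\begin{equation}\label{e:num}
2+\sum\nolimits_{t\le15}p_tC_t\le\rho\sum\nolimits_{t\le15}p_t.
\end{equation}

We induct on $n$. If $n\le15$, apply Lemma~\ref{l:ladder} with $t=n$ and note that $C_n<\rho$.

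Let $n\ge16$. For $t\le15$ let $\allocs^t$ be the rule of Lemma~\ref{l:ladder}. For $15<t<n$ let it be the rule of Lemma~\ref{l:recurse}, which exists by induction. Put $P=\sum_{t<n}p_t$ and
\[
\allocs=\frac1P\Big(2\,\allocs^{\mathrm B}+\sum\nolimits_{t<n}p_t\,\allocs^t\Big).
\]
This rule is monotone. We have $\E[f_\tau]=\sum_{t<n}p_tf_t+(1-P)\EFO(\vals)$, so Lemma~\ref{l:ballot} gives
\[
P\cdot\Rev(\allocs)\ge\EFO(\vals)-\E[f_\tau]+\sum\nolimits_{t<n}p_tf_t=P\cdot\EFO(\vals).
\]
Finally, by convexity $P\allocs$ takes values in
\[
\Big(2+\sum\nolimits_{t\le15}p_tC_t+\rho\sum\nolimits_{15<t<n}p_t\Big)\X,
\]
which is contained in $\rho P\X$ by \eqref{e:num}. Hence $\allocs/\rho$ is a $\rho$-approximation.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:lambda}}
\label{a:lambda}

In the formula for $\lambda_m$ write $\frac i{i-1}=1+\frac1{i-1}$. The binomial theorem then gives
\[
\lambda_m=2-\Big(1-\frac1m\Big)^{m-1}+\int_0^1\frac{1-(1-s/m)^{m-1}}s\,ds.
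\]
The integrand lies in $[0,1]$, so $\lambda_m\to\lambda$ by dominated convergence.

For $0\le x<1$ we have $-\ln(1-x)\le x+\frac{x^2}{2(1-x)}$. Taking $x=s/m$ with $s\in[0,1]$ gives
\[
(1-s/m)^{m-1}\ge\exp\Big(-s+\frac{s-s^2/2}m\Big)\ge e^{-s}\Big(1+\frac{s-s^2/2}m\Big).
\]
Substituting this bound in both places in the expression for $\lambda_m$, we obtain
\[
\lambda-\lambda_m\ge\frac1m\Big(\frac1{2e}+\int_0^1e^{-s}\Big(1-\frac s2\Big)ds\Big)=\frac1m\Big(\frac12+\frac1{2e}\Big)>\frac{0.68}m.
\]

\end{document}
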